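\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Lda}{\Lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{\textbf{Failure of Wiener's criterion for subcritical singular parabolic equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lateral boundary regularity for $\pa_tu=\dv(a(x,t)|Du|^{p-2}Du)$. For $p>\frac{2n}{n+1}$, Wiener's condition is known to guarantee regularity for every measurable coefficient bounded between positive constants. We prove that for $1<p\le\frac{2n}{n+1}$ it is neither sufficient nor necessary, even if $a$ is continuous and arbitrarily close to $1$. Sufficiency is restored by a logarithmic modulus of continuity of $a$ in time.
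\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set, let $I=(-1,1)$, and fix $1<p<2$. We are interested in the boundary behavior of weak solutions to
\begin{equation}\label{eq:main}
\pa_tu-\dv\big(a(x,t)|Du|^{p-2}Du\big)=0\quad\mbox{in }\Omega\times I
\end{equation}
with $u=g$ on the parabolic boundary. The coefficient $a$ is measurable and, for some $\Lda>1$,
\begin{equation}\label{eq:ellip}
\Lda^{-1}\le a\le\Lda .
\end{equation}
A point $(x_0,t_0)\in\pa\Omega\times I$ is \emph{regular for $a$} if $u(x,t)\to g(x_0,t_0)$ as $(x,t)\to(x_0,t_0)$, for every bounded Lipschitz $g$.

The question of which points are regular comes from the elliptic theory. For a compact set $E$, let $\capa_p(E)$ be the infimum of $\int_{\R^n}|D\varphi|^p$ over $\varphi\in C_c^\infty(\R^n)$ with $\varphi\ge1$ on $E$. Wiener's condition at $x_0$ is
\begin{equation}\label{eq:wiener}
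\int_0^1\delta(r)\,\frac{\ud r}{r}=\infty,\qquad\mbox{where }\ \delta(r)=\left(\frac{\capa_p(\overline B_r(x_0)\setminus\Omega)}{r^{n-p}}\right)^{\frac1{p-1}}.
\end{equation}
(For $p\ge n$ one uses the capacity relative to $B_{2r}(x_0)$.) It characterizes the regular points of the Laplacian by Wiener \cite{W}, and of all linear operators in divergence form with measurable coefficients by Littman-Stampacchia-Weinberger \cite{LSW}. The same is true for operators of $p$-Laplace type, by Maz'ya \cite{M}, Gariepy-Ziemer \cite{GZ} and Kilpel\"ainen-Mal\'y \cite{KM}. Thus, elliptic regular points do not depend on the coefficients.

For the parabolic equation with $a\equiv1$, condition \eqref{eq:wiener} characterizes the regular lateral points for every $p>1$; see Kilpel\"ainen-Lindqvist \cite{KL} and Bj\"orn-Bj\"orn-Gianazza-Parviainen \cite{BBGP}. For measurable coefficients, the case $p=2$ goes back to Ziemer \cite{Z}. Skrypnik \cite{S1,S2} proved the sufficiency of \eqref{eq:wiener} for $p>2$ and for $\frac{2n}{n+1}<p<2$, and Gianazza-Liao \cite{GL1} and Gianazza-Liao-Lukkari \cite{GLL} obtained the corresponding moduli of continuity. Such capacitary estimates have since been applied to phase transitions \cite{GLU}. In the remaining range
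\begin{equation}\label{eq:range}
1<p\le\frac{2n}{n+1},
\end{equation}
the weak Harnack inequality used for larger $p$ is not available. There, Gianazza-Liao \cite{GL2} proved a boundary estimate in which $\delta$ is replaced by a power $\delta^q$, with $q$ determined by the data. To our knowledge, it has remained open whether Wiener's condition itself is sufficient in this range. We show that it is not.

A related threshold appears in the work of Jin-Xiong \cite{JX} on the linearized porous medium equation; see also Jin-Tu-Xiong-Zheng \cite{JTXZ}. In \cite{JX}, all of the degeneracy is carried by a weight $\mathrm{dist}(x,\pa\Omega)^\alpha$ in front of the time derivative. The weight sets the time scale $R^{\alpha+2}$ at distance $R$ from the boundary, and it is controlled by Hardy's inequality when $\alpha>-2$. A similar weight arises for \eqref{eq:main} near a small hole. Denote
\[
m=\frac1{p-1},\qquad\gamma=\frac{n-p}{p-1},\qquad\kappa=\gamma-n .
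\]
If one linearizes at the $p$-harmonic function $\Gamma=|x|^{-\gamma}$ and divides by $|D\Gamma|^{p-2}$, the time derivative acquires a weight $|x|^\alpha$ with $\alpha+2=-\kappa$. The range \eqref{eq:range} is exactly $\kappa\ge0$, that is, $\alpha\le-2$. In this range the layers around the hole do not become faster as one approaches it. A coefficient can therefore lower the flux by a fixed factor in one layer, and then do so again further out, before the first layer has readjusted. The factors multiply, and for a moment the hole is almost invisible. Running the construction with the opposite sign makes the hole look much larger than it is.

\bigskip

The results are organized as follows.
\begin{itemize}
\item Section \ref{sec:weak} collects an energy estimate, a stability lemma and a local maximum principle.
\item In Section \ref{sec:hole}, we construct explicit solutions that screen or amplify a single hole.
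\item In Section \ref{sec:failure}, we prove the main results. Under \eqref{eq:range}, Wiener's condition is not sufficient (Theorem \ref{thm:notsuff}) and not necessary (Theorem \ref{thm:notnec}), for continuous coefficients and every $\Lda>1$. Together with \cite{S2,GLL}, this shows that \emph{\eqref{eq:wiener} is sufficient for all coefficients satisfying \eqref{eq:ellip} if and only if $p>\frac{2n}{n+1}$.} For $p<\frac{2n}{n+1}$, Theorem \ref{thm:power} shows that no exponent $q$ independent of $\Lda$ can work in \cite{GL2}.
\item In Section \ref{sec:time}, we prove that \eqref{eq:wiener} is sufficient for all $1<p<2$ if $a$ is measurable in $x$ and has a logarithmic modulus of continuity in $t$ (Theorem \ref{thm:positive}).
\end{itemize}

The last theorem uses a De Giorgi iteration for truncations extended by zero, as in \cite{JX}. We do not determine the optimal modulus in it. The auxiliary solutions \eqref{eq:Z} are of the familiar type ``elliptic solution plus a linear function of time''; compare \cite{KL}. That time-dependent coefficients can destroy estimates for equations with a coefficient in front of $\pa_tu$ was shown, in a different setting, by Chen-Safonov \cite{CS}.

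\section{Weak solutions}\label{sec:weak}

\subsection{Definitions}

Let $D\subset\R^n$ be a bounded open set and $J=(t_1,t_2)$. We write $B_r=B_r(0)$ and fix a unit vector $e$.

\begin{defn}
A bounded function $u\in C(\overline J;L^2(D))\cap L^p(J;W^{1,p}(D))$ is a subsolution for $a$ in $D\times J$ if
\[
\iint_{D\times J}\big(-u\,\pa_t\varphi+a|Du|^{p-2}Du\cdot D\varphi\big)\le0\quad\mbox{for all }0\le\varphi\in C_c^\infty(D\times J).
\]
It is a supersolution if $-u$ is a subsolution, and a solution if it is both. A solution has data $g$ if $u-g\in L^p(J;W_0^{1,p}(D))$ and $u(\cdot,t_1)=g(\cdot,t_1)$.
\end{defn}

We use two classical results.
\begin{itemize}
\item For every bounded Lipschitz $g$ there is a unique solution with data $g$; see \cite[Chapter 2]{L}. It satisfies $\inf g\le u\le\sup g$.
\item Solutions are H\"older continuous on each compact subset of $D\times(t_1,t_2]$. The estimate depends only on $n,p,\Lda,\|u\|_{L^\infty}$ and the distance from that subset to the parabolic boundary \cite[Chapter IV, Theorem 1.1]{DB}.
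\end{itemize}
If $u$ is a solution for $a$ and $M,h>0$, then
\begin{equation}\label{eq:scaling}
Mu\big(x/h,M^{p-2}t/h^p\big)\ \mbox{ is a solution for }\ a\big(x/h,M^{p-2}t/h^p\big).
\end{equation}
An inequality $u\le W$ on the lateral boundary means that $(u-W)^+\in L^p(J;W^{1,p}_0(D))$. We will use without comment that a nonnegative function in $W^{1,p}(D_1\cap D_2)$ belongs to $W_0^{1,p}(D_1\cap D_2)$ if it lies below a function of $W_0^{1,p}(D_1)$ and below a function of $W_0^{1,p}(D_2)$.

\subsection{Energy estimates and stability}

\begin{lem}\label{lem:energy}
Let $a,b$ satisfy \eqref{eq:ellip}. Let $u$ be a subsolution for $a$ and $W$ a supersolution for $b$ in $D\times J$. Put $\phi=(u-W)^+$ and
\[
\mathcal E=\big(|Du|^{p-2}Du-|DW|^{p-2}DW\big)\cdot D\phi\ge0 .
\]
Suppose $\zeta=\zeta(x)$ is Lipschitz, $0\le\zeta\le1$, and $\zeta\phi\in L^p(J;W_0^{1,p}(D))$. Then for $t_1\le t<t'\le t_2$,
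\begin{align*}
&\int_D\zeta\phi^2\,\ud x\Big|_t^{t'}+\frac1\Lda\int_t^{t'}\!\!\int_D\zeta\mathcal E\\
&\quad\le C\int_t^{t'}\!\!\int_D\Big(|a-b||DW|^p+\phi\big(|Du|^{p-1}+|DW|^{p-1}\big)|D\zeta|\Big),
\end{align*}
where $C=C(p,\Lda)$.
\end{lem}

\begin{proof}
Test the difference of the two inequalities with $\zeta\phi$, using Steklov averages. The terms without $D\zeta$ produce $\zeta\big(a\mathcal E+(a-b)|DW|^{p-2}DW\cdot D\phi\big)$. It is thus enough to check that, where $\phi>0$,
\[
|a-b||DW|^{p-1}|D\phi|\le\frac1{2\Lda}\mathcal E+C|a-b||DW|^p .
\]
Take $C_0=C_0(p,\Lda)$ large. If $|Du|\ge C_0|DW|$, then $\mathcal E\ge\frac12|Du|^p$, and the left side is at most $2\Lda C_0^{1-p}|Du|^p\le\frac1{4\Lda}|Du|^p$. Otherwise $|D\phi|\le(1+C_0)|DW|$.
\end{proof}

The case $a=b$, $\zeta\equiv1$ is the comparison principle. The next lemma says that solutions are insensitive to tiny holes and to changes of the coefficient on small sets.

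\begin{lem}\label{lem:stable}
Let $a_k,a$ satisfy \eqref{eq:ellip}, with $a_k\to a$ in measure on $D\times J$. Let $E_k\subset D\cap\overline B_{\rho_k}$ be compact, with $\rho_k\to0$. Let $u_k$ be the solution for $a_k$ in $(D\setminus E_k)\times J$, and $u$ the solution for $a$ in $D\times J$, all with the same Lipschitz data $g$. Then $u_k\to u$ locally uniformly in $(D\setminus\{0\})\times(t_1,t_2]$. If every $E_k$ is empty, the convergence is locally uniform in $D\times(t_1,t_2]$.
\end{lem}

\begin{proof}
Testing with $u_k-g$ shows that $\|Du_k\|_{L^p}$ is bounded. Let $\zeta_k$ vanish on $B_{2\rho_k}$ and equal $1$ outside $B_{3\rho_k}$, with $|D\zeta_k|\le1/\rho_k$. Since $p<n$, we have $\|D\zeta_k\|_{L^p}\to0$. Lemma \ref{lem:energy}, applied to $(u_k,u)$ and to $(-u_k,-u)$, gives
\[
\sup_{t\in J}\int\zeta_k(u_k-u)^2\,\ud x\le C\iint|a_k-a||Du|^p+C\|D\zeta_k\|_{L^p}\to0 .
\]
The interior H\"older estimate turns this into locally uniform convergence on the stated sets.
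\end{proof}

\subsection{A local maximum principle}

\begin{lem}\label{lem:sup}
Let $u$ be the solution of \eqref{eq:main} with data $g$. Let $Q=B_r(x_0)\times(\bar t-r^p,\bar t]\subset\R^n\times I$ and $l\ge\sup_Qg$. Extend $(u-l)^+$ by zero for $x\notin\Omega$. Then
\[
\sup_{B_{r/2}(x_0)}(u-l)^+(\cdot,\bar t)\le C\left(r^{-n-p}\iint_Q[(u-l)^+]^2\right)^{\frac1{n+4}},
\]
where $C$ depends only on $n,p,\Lda$ and $\|g\|_{L^\infty}$.
\end{lem}

\begin{proof}
We may take $r=1$ and $(x_0,\bar t)=(0,0)$. For $\va>0$ and $i\ge0$, set
\[
r_i=\tfrac12+2^{-i-1},\quad Q_i=B_{r_i}\times(-r_i,0],\quad l_i=l+\va(1-2^{-i-1}),\quad Y_i=|Q_i\cap\{u>l_i\}| .
\]
Let $\zeta_i$ be a cut-off function that equals $1$ on $Q_{i+1}$ and vanishes near the parabolic boundary of $Q_i$, with $|D\zeta_i|+|\pa_t\zeta_i|\le C2^i$. Since $l_i\ge\sup_Qg$, the function $f=(u-l_i)^+\zeta_i^2$ is an admissible test function. Young's inequality and the boundedness of $u$ give
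\[
\sup_t\int f^2\,\ud x+\iint|Df|^p\le C4^iY_i .
\]
By the parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{DB},
\[
(2^{-i-2}\va)^{\frac{p(n+2)}n}Y_{i+1}\le\iint f^{\frac{p(n+2)}n}\le C\Big(\sup_t\int f^2\,\ud x\Big)^{\frac pn}\iint|Df|^p\le C(4^iY_i)^{1+\frac pn}.
\]
Hence $Y_i\to0$ if $Y_0\le c\,\va^{n+2}$, and then $u\le l+\va$ in $B_{1/2}\times(-\frac12,0]$. Since $Y_0\le4\va^{-2}\iint_Q[(u-l)^+]^2$, the lemma follows.
\end{proof}

\section{Solutions near a small hole}\label{sec:hole}

In this section and the next, we assume \eqref{eq:range}. Then $\kappa\ge0$ and $\gamma\ge2$. We write $r=|x|$ and use the identities $(\gamma+1)(p-1)=n-1$ and $m+1=pm$.

\subsection{An equation with a weighted time derivative}

Let $U=r^{-\gamma}\mathcal A(r,t)$, with $\gamma\mathcal A-r\mathcal A_r>0$. The outward flux of $U$ for a radial coefficient $b$ is
\begin{equation}\label{eq:flux}
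\mathcal F:=-r^{n-1}b|U_r|^{p-2}U_r=b\,(\gamma\mathcal A-r\mathcal A_r)^{p-1},
\end{equation}
and the equation for $U$ becomes
\begin{equation}\label{eq:weighted}
r^{-\kappa}\pa_t\mathcal A+r\pa_r\mathcal F=0 .
\end{equation}
Apart from the weight on the time derivative, this is invariant under dilations. Given $K\ge2$, we absorb the weight into the variable
\[
y(r)=\int_r^K\rho^{-\kappa-1}\,\ud\rho,\qquad0<r\le K .
\]
Then \eqref{eq:weighted} reads $\pa_t\mathcal A=\pa_y\mathcal F$. Integrating only over $(r,2r)$, we see that
\begin{equation}\label{eq:ylower}
y(r)\ge2^{-\kappa-1}r^{-\kappa}\quad\mbox{for }r\le1 .
\end{equation}
The assumption \eqref{eq:range} is equivalent to $y(r)\to\infty$ as $r\to0$.

\begin{lem}\label{lem:block}
There is $\sigma_0=\sigma_0(n,p)>0$ such that the following holds. Let $\sigma\ge-\sigma_0$, $K\ge2$, $0<s\le\frac14$ and $M>0$. Then there exist $\tau>0$, a coefficient $b$ equal to $1$ outside $S=\{s<r<K\}\times(-\tau,0)$, and a Lipschitz function $\mathcal A$ on $[s,K]\times[-\tau,0]$, such that $U=r^{-\gamma}\mathcal A$ is a solution for $b$ in $S$ and
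\begin{itemize}
\item[(i)] $\Lda_\sigma^{-1}\le b\le\Lda_\sigma$, where $\Lda_\sigma$ depends only on $n,p,\sigma$, and $\Lda_\sigma\to1$ as $\sigma\to0$;
\item[(ii)] $\mathcal A(\cdot,-\tau)\equiv M$, and $\sigma(\mathcal A(s,t)-M)\ge0$ for all $t$;
\item[(iii)] for $r\ge1$, $\mathcal A(r,t)=\beta(t)$ is independent of $r$, with $\sigma\beta'\le0$ and $\beta(0)=M\big(y(1)/y(s)\big)^\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\theta=\sigma(p-1)$ and $\nu=1+\sigma(2-p)$, so that $\theta-1=\sigma-\nu$. For $\sigma_0$ small we have $\nu>0$. For $t<0$, let $\xi=(-t)^{1/\nu}$, and define
\begin{align*}
A&=y^\sigma\big(1+\theta+\theta\,t\,y^{-\nu}\big),&F&=y^\theta&&\mbox{if }y\ge\xi,\\
A&=\xi^\sigma,&F&=\xi^\theta\Big(1+\frac\sigma\nu\Big(1-\frac y\xi\Big)\Big)&&\mbox{if }0\le y\le\xi .
\end{align*}
The two definitions agree at $y=\xi$, so $A$ and $F$ are locally Lipschitz. In the first region $A_t=\theta y^{\sigma-\nu}=F_y$. In the second, $A_t=-\frac\sigma\nu\xi^{\sigma-\nu}=F_y$. Hence
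\[
\mathcal A(r,t)=A(y(r),\gamma^{p-1}t),\qquad\mathcal F(r,t)=\gamma^{p-1}F(y(r),\gamma^{p-1}t)
\]
solve \eqref{eq:weighted}. We keep only the times at which $y(1)\le\xi\le y(s)$, and we define $b$ by \eqref{eq:flux}, that is,
\[
b=\frac{F}{(A+\gamma^{-1}r^{-\kappa}A_y)^{p-1}} .
\]

Where $y<\xi$, we get $b=1+\frac\sigma\nu(1-y/\xi)$. Where $y>\xi$, we have $r<1$. There, put $\chi=(\xi/y)^\nu\in(0,1)$ and $w=r^{-\kappa}/(\gamma y)$. By \eqref{eq:ylower}, $0<w\le2^{\kappa+1}/\gamma$. Since $A=y^\sigma(1+\theta(1-\chi))$ and $yA_y=\sigma A+\theta\nu\chi y^\sigma$, we obtain
\[
A+\gamma^{-1}r^{-\kappa}A_y=y^\sigma\Big[(1+\theta(1-\chi))(1+\sigma w)+\theta\nu\chi w\Big],
\]
and $b$ is the bracket raised to the power $1-p$. For $\sigma>0$ the bracket lies between $1$ and a constant depending only on $n,p,\sigma$. As $\sigma\to0$ it is $1+O(|\sigma|)$ uniformly. So, for $\sigma_0$ small, $\gamma\mathcal A-r\mathcal A_r>0$ and (i) holds.

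At the first time $\xi=y(s)$, so that $\mathcal A\equiv y(s)^\sigma$. At all times $\mathcal A(s,t)=y(s)^\sigma(1+\theta(1-\chi))$ with $0<\chi\le1$. For $r\ge1$ we have $\mathcal A=\xi^\sigma$, and $\xi$ decreases to $y(1)$. A translation in time now gives (ii) and (iii) with $M=y(s)^\sigma$. The general case follows from \eqref{eq:scaling} with $h=1$.
\end{proof}

\subsection{Screening and amplification}

Before the time $-\tau$ the coefficient equals $1$, and we will compare with
\begin{equation}\label{eq:Z}
Z(r,t)=\int_r^L\Big(f+\frac{\lambda\rho^n}n\Big)^m\rho^{-\gamma-1}\,\ud\rho-\lambda(t+\tau).
\end{equation}
Here $f\ge0$, $\lambda\in\R$ and $f+\lambda L^n/n\ge0$. The outward flux of $Z$ is $f+\lambda r^n/n$. Therefore $Z$ is a solution for the coefficient $1$ on annuli in $\{0<r<L\}$, and on all of $B_L$ if $f=0$.

In a stationary state, a hole of radius $s$ has an effect of size $s^\gamma$ at distance $1$. The next lemma improves this by the factor
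\begin{equation}\label{eq:G}
G=G(\sigma,K,s)=2^{m+1}\left[\Big(\frac{y(1)}{y(s)}\Big)^\sigma+\Lda_\sigma^mK^{-\gamma}\right].
\end{equation}
For each $\sigma>0$, we can make $G$ as small as we like by taking first $K$ large and then $s$ small.

\begin{lem}\label{lem:screen}
Let $\sigma>0$, $K\ge2$, $0<s\le\frac14$, and let $\tau,b$ be given by Lemma \ref{lem:block} with $M=2^{m+1}s^\gamma$. Let $L>K$ and $T>0$. Suppose $v\le1$ is a solution for $b$ in $\{s<r<L\}\times(-\tau-T,0)$, and $v\le0$ on $\{r=L\}$. Then
\[
v(x,0)\le Gs^\gamma+(2L^p/T)^m\quad\mbox{for }|x|=1 .
\]
\end{lem}

\begin{proof}
Take $f^m=2\gamma s^\gamma$ and $\lambda=1/T$ in \eqref{eq:Z}. For $t\le-\tau$ we have $Z\ge0$ and $Z(s,t)\ge2(1-(s/L)^\gamma)\ge1$. Also $Z(\cdot,-\tau-T)\ge1$. By comparison,
\[
v(x,-\tau)\le Z(r,-\tau)\le2^m\big(2s^\gamma r^{-\gamma}+(L^p/T)^m\big)=Mr^{-\gamma}+(2L^p/T)^m .
\]
For $-\tau\le t\le0$, define
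\[
V=\begin{cases}
r^{-\gamma}\mathcal A+K^{-\gamma}\big(\Lda_\sigma^mM-\beta(t)\big),&s\le r\le K,\\
\Lda_\sigma^mMr^{-\gamma},&r\ge K .
\end{cases}
\]
This function is Lipschitz. It is a supersolution for $b$ in $\{r<K\}$ because $\beta'\le0$, and it is a solution in $\{r>K\}$. At $r=K$, its outward flux is at most $\Lda_\sigma(\gamma M)^{p-1}$ from the inside and equals $\Lda_\sigma(\gamma M)^{p-1}$ from the outside. The flux thus jumps upwards, and $V$ is a supersolution in $\{s<r<L\}\times(-\tau,0)$.

Moreover, $V(r,-\tau)\ge Mr^{-\gamma}$, $V(s,t)\ge Ms^{-\gamma}\ge1$ and $V(L,t)\ge0$. Hence $v\le V+(2L^p/T)^m$. Finally, $V(1,0)\le\beta(0)+\Lda_\sigma^mMK^{-\gamma}=Gs^\gamma$.
\end{proof}

Negative values of $\sigma$ have the opposite effect.

\begin{lem}\label{lem:amplify}
Let $-\sigma_0\le\sigma<0$, $K=2$, $0<s\le\frac14$ and $0<\omega\le1$. Let $\tau,b$ be given by Lemma \ref{lem:block} with $M=2^{-m}\omega s^\gamma$. There exist $T>\tau$ and a Lipschitz function $0\le\psi\le\omega$, vanishing for $r\ge2$ and for $t\le-T$, such that the solution $z$ for $b$ in $\{s<r<2\}\times(-T,1)$ with data $\psi$ satisfies
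\begin{equation}\label{eq:eta}
z(x,0)>\eta:=2^{-m-1}\omega s^\gamma\Big(\frac{y(s)}{y(1)}\Big)^{|\sigma|}\quad\mbox{for }|x|=1 .
\end{equation}
\end{lem}

\begin{proof}
In \eqref{eq:Z}, take $L=2$, $f^m=\gamma\omega s^\gamma$ and $\lambda=-2^{-n-1}nf$. Then $f/2\le f+\lambda\rho^n/n\le f$ for $\rho\le2$, and so
\[
M(r^{-\gamma}-2^{-\gamma})\le Z(r,-\tau)\le\omega\quad\mbox{for }s\le r\le2 .
\]
Let $T=\tau+\omega/|\lambda|+1$, and choose $\psi$ so that $\psi=\omega$ for $r\le s$, $t\ge1-T$. We have $z\ge0$ and $Z(\cdot,1-T)\le0$. For $t\le-\tau$ we also have $Z(s,t)\le\omega$ and $Z(2,t)\le0$. Therefore $z(x,-\tau)\ge M(r^{-\gamma}-2^{-\gamma})$.

For $-\tau\le t\le0$, the function $r^{-\gamma}\mathcal A-2^{-\gamma}\beta(t)$ is a subsolution for $b$, because $\beta'\ge0$. It equals $M(r^{-\gamma}-2^{-\gamma})$ at $t=-\tau$ and vanishes at $r=2$. At $r=s$ it is at most $Ms^{-\gamma}\le\omega$. Hence $z(x,0)\ge(1-2^{-\gamma})\beta(0)>\eta$ for $|x|=1$.
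\end{proof}

\section{Failure of Wiener's criterion}\label{sec:failure}

\subsection{Perforated balls}

All our examples are domains of the form
\begin{equation}\label{eq:domain}
\Omega=B_1\setminus\Big(\{0\}\cup\bigcup_{j\ge1}H_j\Big),\qquad H_j=\overline B_{h_js_j}(h_je),
\end{equation}
where
\begin{equation}\label{eq:lacunary}
0<s_j\le\tfrac14,\qquad0<h_1\le\tfrac18,\qquad0<2h_{j+1}\le h_js_j .
\end{equation}
The boundary point in question is $x_0=0$.

\begin{lem}\label{lem:capacity}
There are $c_0\in(0,1]$ and $C$, depending only on $n,p$, such that $\delta(r)\ge c_0s_j^\gamma$ on each of the disjoint intervals $[2h_j,4h_j]$, and
\[
\int_0^{1/2}\delta(r)\,\frac{\ud r}r\le C\sum_js_j^\gamma .
\]
\end{lem}

\begin{proof}
A ball of radius $\rho$ has capacity $c(n,p)\rho^{n-p}$. The lower bound holds because $H_j\subset\overline B_r$ for $r\ge2h_j$. Put $h_0=1$. For $h_j/2\le r\le h_{j-1}/2$, the set $\overline B_r\setminus\Omega$ lies in $H_j\cup\overline B_{h_js_j}$. By subadditivity, $\delta(r)\le C(h_js_j/r)^\gamma$ there, and we integrate.
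\end{proof}

\subsection{Irregular points that satisfy Wiener's condition}

Fix a smooth function $g=g(x)$ with $0\le g\le1$, $g=0$ on $B_{1/2}$ and $g=1$ on $\pa B_1$. In this subsection, all solutions live on the time interval $I$ and have data $g$. We first add a single hole.

\begin{lem}\label{lem:step}
Let $D\subset B_1$ be open, and let $a$ be smooth and satisfy \eqref{eq:ellip}. Suppose $\overline B_\rho\subset D$ and $a=1$ on $B_\rho\times\R$. Let $\sigma>0$ with $\Lda_\sigma\le\Lda$, let $K\ge2$ and $0<s\le\frac14$. Then there exist $h\in(0,\rho/2)$ and a smooth coefficient $a'$ such that
\begin{itemize}
\item[(i)] $a'=a$ outside $B_\rho\times(-\rho,\rho)$, and $\Lda_\sigma^{-1}\le a'\le\Lda_\sigma$ inside;
\item[(ii)] $a'=1$ on $B_{\rho'}\times\R$ for some $\rho'>0$;
\item[(iii)] the solution $u$ for $a$ in $D$ and the solution $u'$ for $a'$ in $D'=D\setminus\overline B_{hs}(he)$ satisfy
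\[
u'(0,0)\ge u(0,0)-2G(\sigma,K,s)\,s^\gamma .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\va=Gs^\gamma/4$. Since $u$ is continuous at $(0,0)$, we can choose first $T\in(0,\rho)$ and then $R\in(0,\rho/2)$ such that
\[
u\ge u(0,0)-\va\ \mbox{ on }B_{2R}\times[-T,0],\qquad(4R^p/T)^m\le\va .
\]
Let $\tau,b$ be as in Lemma \ref{lem:screen}. For small $h$, let $a_h(x,t)=b(x/h-e,t/h^p)$ on $B_\rho\times\R$ and $a_h=a$ elsewhere. Let $u_h$ be the solution for $a_h$ in $D\setminus\overline B_{hs}(he)$. By Lemma \ref{lem:stable}, $u_h\to u$ uniformly on $\{R/2\le|x|\le3R/2\}\times[-T,0]$ as $h\to0$. Fix $h$ so small that $hK<R$, $h^p\tau\le T/2$, and
\[
u_h\ge u(0,0)-2\va\quad\mbox{on }\pa B_R(he)\times[-T,0].
\]
Then
\[
v(x,t)=u(0,0)-2\va-u_h\big(h(x+e),h^pt\big)
\]
satisfies the hypotheses of Lemma \ref{lem:screen}, with $L=R/h$ and with $T/(2h^p)$ in place of $T$. Evaluating at $x=-e$, we get $u_h(0,0)\ge u(0,0)-3\va-Gs^\gamma$.

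The function $a_h-a$ has compact support in $B_\rho\times(-\rho,\rho)$, where $a=1$. Multiply it by a cut-off function vanishing near $\{x=0\}$, mollify, and add $a$. This produces coefficients that satisfy (i) and (ii) and converge to $a_h$ in measure. By the last assertion of Lemma \ref{lem:stable}, one of them satisfies $u'(0,0)\ge u_h(0,0)-\va$.
\end{proof}

\begin{prop}\label{prop:hump}
Let $\sigma_j>0$, $K_j\ge2$ and $0<s_j\le\frac14$ satisfy
\[
\Lda_{\sigma_j}\le\Lda,\qquad\sum_jG(\sigma_j,K_j,s_j)\,s_j^\gamma\le\tfrac18 .
\]
Then there exist $h_j$ satisfying \eqref{eq:lacunary} and $a\in C^\infty(\R^{n+1}\setminus\{0\})$ satisfying \eqref{eq:ellip}, such that the solution $u$ for $a$ in the domain \eqref{eq:domain} satisfies
\[
\limsup_{\Omega\ni x\to0}u(x,0)\ge\tfrac12 .
\]
If $\sigma_j\to0$, then $a$ is continuous in $\R^{n+1}$.
\end{prop}

\begin{proof}
Let $D_0=B_1$ and $a_0\equiv1$, with solution $u_0$. Compare $1-u_0$ with the function \eqref{eq:Z} for $f=0$, $\lambda=L=1$, $\tau=0$. This gives
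\[
1-u_0(0,0)\le\frac{n^{-m}}{m+1}<\frac14 .
\]

Let $\rho_1=\frac14$. Given $D_{j-1}$, $a_{j-1}$ and $\rho_j$, we apply Lemma \ref{lem:step} with the parameters $(\sigma_j,K_j,s_j)$. We obtain $h_j<\rho_j/2$, the domain $D_j=D_{j-1}\setminus H_j$, a coefficient $a_j$ and a solution $u_j$. By the hypothesis on the sum, $u_j(0,0)>\frac12$. Pick $x_j\in D_j$ with $0<|x_j|<\rho_j$ and $u_j(x_j,0)>\frac12$.

Now choose $\rho_{j+1}<\min(|x_j|,h_js_j)$ so small that $\overline B_{\rho_{j+1}}\subset D_j$, that $a_j=1$ on $B_{\rho_{j+1}}\times\R$, and that the following holds:
\begin{quote}
if any compact subset of $\overline B_{\rho_{j+1}}$ is removed from $D_j$, and $a_j$ is changed in any way on $B_{\rho_{j+1}}\times\R$ subject to \eqref{eq:ellip}, then the new solution exceeds $\frac12$ at $(x_j,0)$.
\end{quote}
Such a radius exists, since otherwise a sequence of radii tending to zero would contradict Lemma \ref{lem:stable}. This completes the induction, and \eqref{eq:lacunary} holds.

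The $j$-th step changes the coefficient only in $B_{\rho_j}\times(-\rho_j,\rho_j)$, and $\rho_j\to0$. Hence $a=\lim a_j$ is smooth away from the origin. In that cylinder, $a$ lies between $\inf_{i\ge j}\Lda_{\sigma_i}^{-1}$ and $\sup_{i\ge j}\Lda_{\sigma_i}$, which gives the continuity statement. For every $j$, the pair $(\Omega,a)$ arises from $(D_j,a_j)$ by a change of the kind displayed above. Therefore $u(x_j,0)>\frac12$ for all $j$.
\end{proof}

\begin{thm}\label{thm:notsuff}
Let $n\ge2$, $1<p\le\frac{2n}{n+1}$ and $\Lda>1$. There exist a bounded domain $\Omega$ with $0\in\pa\Omega$ and a coefficient $a\in C(\R^{n+1})\cap C^\infty(\R^{n+1}\setminus\{0\})$ satisfying \eqref{eq:ellip}, such that \eqref{eq:wiener} holds at $0$ but $(0,0)$ is not regular for $a$. More precisely, there is a solution $0\le u\le1$ whose data are smooth, independent of time and zero on $B_{1/2}$, and $\limsup_{x\to0}u(x,0)\ge\frac12$.
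\end{thm}

\begin{proof}
For each $k\ge1$, choose $\sigma\in(0,1/k)$ with $\Lda_\sigma\le\Lda$, and then $K$ and $s$ with $G(\sigma,K,s)\le2^{-k-4}$. Repeat this triple $N_k$ times, where $1\le N_ks^\gamma\le2$. Listing these groups one after another, we get a sequence with
\[
\sigma_j\to0,\qquad\sum_js_j^\gamma=\infty,\qquad\sum_jG(\sigma_j,K_j,s_j)s_j^\gamma\le\sum_{k\ge1}2^{-k-3}=\tfrac18 .
\]
The theorem follows from Proposition \ref{prop:hump} and Lemma \ref{lem:capacity}.
\end{proof}

With a large ellipticity ratio, much thicker boundaries can be screened.

\begin{thm}\label{thm:power}
Let $q\ge1$. Set $\Phi(\delta)=\delta^q$ if $1<p<\frac{2n}{n+1}$, and $\Phi(\delta)=\delta\,[\log(e+1/\delta)]^{-q}$ if $p=\frac{2n}{n+1}$ (here $e$ is Euler's number). There exist $\Lda=\Lda(n,p,q)$, a bounded domain $\Omega$ with $0\in\pa\Omega$, and $a\in C^\infty(\R^{n+1}\setminus\{0\})$ satisfying \eqref{eq:ellip}, such that
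\[
\int_0^1\Phi(\delta(r))\,\frac{\ud r}r=\infty
\]
but $(0,0)$ is not regular for $a$.
\end{thm}

\begin{proof}
If $\kappa>0$, fix $\sigma>\gamma(q-1)/\kappa$. We have $y(1)\le1/\kappa$, so \eqref{eq:ylower} and \eqref{eq:G} give $G\le Cs^{\kappa\sigma}$ once $K=K(s)$ is large enough. If $\kappa=0$, fix $\sigma>q$ and take $K=|\log s|^\sigma$. Then $y(1)/y(s)=\log K/\log(K/s)$, and for small $s$,
\[
G\le C\Big(\frac{\log|\log s|}{|\log s|}\Big)^\sigma .
\]
In both cases $Gs^\gamma/\Phi(c_0s^\gamma)\to0$ as $s\to0$. Let $\Lda=\Lda_\sigma$. For each $k\ge1$, choose $s$ so that this ratio is at most $2^{-k-4}$, and repeat the triple $N_k$ times, where $1\le N_k\Phi(c_0s^\gamma)\le2$. Since $\Phi$ is increasing, Proposition \ref{prop:hump} and Lemma \ref{lem:capacity} give the result.
\end{proof}

\subsection{Regular points that violate Wiener's condition}

\begin{thm}\label{thm:notnec}
Let $n\ge2$, $1<p\le\frac{2n}{n+1}$ and $\Lda>1$. There exist a bounded domain $\Omega$ with $0\in\pa\Omega$ and a coefficient $a\in C(\R^{n+1})\cap C^\infty(\R^{n+1}\setminus\{0\})$ satisfying \eqref{eq:ellip}, such that \eqref{eq:wiener} fails at $0$ but $(0,0)$ is regular for $a$.
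\end{thm}

\begin{proof}
\emph{Step 1: the parameters.} For each $k\ge1$, let $\omega=1/k$, and choose $\sigma\in(-\sigma_0/k,0)$ with $\Lda_\sigma\le\Lda$. Since $y(s)\to\infty$ as $s\to0$, we can choose $s\le\frac14$ so that $s^\gamma\le2^{-k}$ and the number $\eta$ in \eqref{eq:eta} is at least $2^ks^\gamma$. Repeat these parameters $N_k$ times, where $2^{-k}\le N_ks^\gamma\le2^{1-k}$. We obtain sequences with
\begin{equation}\label{eq:sequences}
\sigma_j\to0,\qquad\omega_j\to0,\qquad\sum_js_j^\gamma<\infty,\qquad\sum_j\eta_j=\infty .
\end{equation}
Let $b_j,T_j,\psi_j$ be given by Lemma \ref{lem:amplify}. The inequality \eqref{eq:eta} is strict. So by Lemma \ref{lem:stable}, we may cut off and mollify $b_j-1$ without losing \eqref{eq:eta} at $x=-e$ or the bounds $\Lda_{\sigma_j}^{-1}\le b_j\le\Lda_{\sigma_j}$. We thus assume that $b_j-1$ is smooth, has compact support, and vanishes near $\{x=-e\}$.

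\emph{Step 2: the domain and the coefficient.} Write $Q_j=B_{\rho_j}\times(-\rho_j,\rho_j)$, and start with $a_0\equiv1$ and $\rho_1=\frac14$. Suppose $a_{j-1}=1$ on $B_{\rho_j}\times\R$. Choose $h_j<\rho_j/2$ so small that the map
\[
\Psi_j(x,t)=(h_j(x+e),h_j^pt)
\]
sends $\overline B_2\times[-T_j,1]$ and the support of $b_j-1$ into $Q_j$. Let $a_j=b_j\circ\Psi_j^{-1}$ in $Q_j$ and $a_j=a_{j-1}$ elsewhere. Denote
\[
P_j=\Psi_j\big(\{s_j<r<2\}\times(-T_j,1)\big).
\]
The solution for $a_j$ in $P_j$ with data $\psi_j\circ\Psi_j^{-1}$ exceeds $\eta_j$ at the interior point $(0,0)$. By the last assertion of Lemma \ref{lem:stable}, we can choose $\rho_{j+1}<h_js_j$ with three properties: $Q_{j+1}\subset P_j$; $a_j=1$ on $B_{\rho_{j+1}}\times\R$; and after any change of $a_j$ on $B_{\rho_{j+1}}\times\R$ subject to \eqref{eq:ellip}, this solution still exceeds $\eta_j$ throughout $Q_{j+1}$.

Let $a=\lim a_j$, and define $\Omega$ by \eqref{eq:domain}. As before, $a$ is continuous, and smooth away from the origin. By \eqref{eq:sequences} and Lemma \ref{lem:capacity}, condition \eqref{eq:wiener} fails. Let $z_j$ be the solution for $a$ in $P_j$ with data $\psi_j\circ\Psi_j^{-1}$. Then
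\[
0\le z_j\le\omega_j\ \mbox{ in }P_j,\qquad z_j>\eta_j\ \mbox{ in }Q_{j+1},
\]
and $z_j$ vanishes on the bottom and on the outer lateral boundary of $P_j$.

\emph{Step 3: regularity.} Let $u$ be the solution of \eqref{eq:main} with arbitrary bounded Lipschitz data $g$. Fix $l>g(0,0)$, and let $\mu_j$ be the supremum of $(u-l)^+$ over $Q_j\cap(\Omega\times I)$. This sequence is nonincreasing. Suppose its limit is positive. Then for all large $j$ we have $\mu_j\ge\omega_j$, and $g\le l$ in $Q_j$.

Compare $u$ with the solution $l+\mu_j-z_j$ in the cylinder $P_j\cap(\Omega\times I)$. On $\pa\Omega$ we have $u=g\le l\le l+\mu_j-z_j$. On the rest of the parabolic boundary, $z_j=0$ and $u\le l+\mu_j$. Hence $u\le l+\mu_j-z_j$, and so $\mu_{j+1}\le\mu_j-\eta_j$. This contradicts $\sum\eta_j=\infty$.

Thus $\mu_j\to0$, and $\limsup_{(x,t)\to(0,0)}u\le g(0,0)$. The same argument for $-u$ finishes the proof.
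\end{proof}

\section{Coefficients with a modulus of continuity in time}\label{sec:time}

We return to general $1<p<2$. The examples above depend on rapid changes of $a$ in time. We now show that a weak quantitative restriction on such changes restores the sufficiency of Wiener's condition. The result is new only in the range \eqref{eq:range}.

We need the elliptic capacitary estimate of Maz'ya \cite{M}; see \cite[Chapter 6]{HKM} for measurable coefficients. Let $a_0(x)$ satisfy \eqref{eq:ellip}, and let $P\in W^{1,p}_0(B_r(x_0))$ be the capacitary potential of the set $E=\overline B_{r/2}(x_0)\setminus\Omega$ in $B_r(x_0)$ for the operator $\dv(a_0|DP|^{p-2}DP)$. Then $0\le P\le1$, $P$ solves the elliptic equation in $B_r(x_0)\setminus E$, and
\begin{equation}\label{eq:mazya}
\int|DP|^p\le Cr^{n-p},\qquad P\ge c\,\delta(r/2)\ \mbox{ in }B_{r/2}(x_0),
\end{equation}
where $C,c>0$ depend only on $n,p,\Lda$.

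\begin{thm}\label{thm:positive}
Let $1<p<2$ and $(x_0,t_0)\in\pa\Omega\times I$. Suppose that $a$ and $a_0=a_0(x)$ are measurable, satisfy \eqref{eq:ellip}, and that for some $C_0$,
\[
|a(x,t)-a_0(x)|\le C_0\big|\log|t-t_0|\big|^{-4(n+4)}\quad\mbox{for }x\in\Omega,\ 0<|t-t_0|<\tfrac12 .
\]
If \eqref{eq:wiener} holds at $x_0$, then $(x_0,t_0)$ is regular for $a$.
\end{thm}

\begin{proof}
Translate so that $(x_0,t_0)=(0,0)$. Let $u$ be the solution with data $g$, and fix $k>g(0,0)$. Constants below may depend on $n,p,\Lda,C_0$ and $\|g\|_{L^\infty}$. Put
\[
N=2(n+4),\quad r_j=4^{-j},\quad T_j=j^Nr_j^p,\quad Q_j=(\Omega\cap B_{r_j})\times(-T_j,T_j),
\]
and let $\mu_j=\sup_{Q_j}(u-k)^+$ and $\delta_j=\delta(r_j/2)$. Since $\delta\le4^\gamma\delta_j$ on $[r_{j+1}/2,r_j/2]$, condition \eqref{eq:wiener} gives $\sum\delta_j=\infty$. We take $j$ so large that $g\le k$ on $B_{r_j}\times(-T_j,T_j)$, that $T_{j+1}+r_j^p\le T_j/2$, and that $|a-a_0|\le Cj^{-2N}$ in $Q_j$.

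Write $r=r_j$. With $P$ as in \eqref{eq:mazya}, the function $W=k+\mu_j(1-P)$ is a stationary solution for $a_0$ in $Q_j$. The function $\phi=(u-W)^+$ is at most $(u-g)^+$ and at most $\mu_jP$, so it vanishes on the lateral boundary of $Q_j$. We extend it by zero. Lemma \ref{lem:energy} with $\zeta\equiv1$ gives, for $-T_j\le t<t'\le T_j$,
\begin{equation}\label{eq:frozen}
\int\phi^2\,\ud x\Big|_t^{t'}+\frac1\Lda\int_t^{t'}\!\!\int\mathcal E\le Cj^{-2N}T_jr^{n-p}=Cj^{-N}r^n .
\end{equation}
Since $\int\phi^2\,\ud x\le Cr^n$, there is a time $t^*\in(-T_j,-T_j/2)$ at which $\phi\in W_0^{1,p}(B_r)$ and
\[
\int\mathcal E\,\ud x\le Cr^n/T_j=Cj^{-N}r^{n-p}.
\]

We have $\mathcal E\ge c(|Du|+|DW|)^{p-2}|D\phi|^2$. Considering separately the points where $|D\phi|\le\va|DW|$ and the others, we obtain for $0<\va\le1$ that
\[
|D\phi|^p\le\va^p|DW|^p+C\va^{p-2}\mathcal E .
\]
Take $\va=j^{-N/2}$. By Poincar\'e's inequality and the boundedness of $\phi$,
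\[
\int\phi(x,t^*)^2\,\ud x\le Cr^p\int|D\phi(x,t^*)|^p\,\ud x\le Cj^{-pN/2}r^n .
\]
By \eqref{eq:frozen}, and since $p<2$, the same bound for $\int\phi^2\,\ud x$ holds at all times in $[-T_j/2,T_j]$.

Let $l=k+\mu_j(1-c\delta_j)$, with $c$ from \eqref{eq:mazya}. Then $l\ge k$, and $(u-l)^+\le\phi$ in $B_{r/2}$. We apply Lemma \ref{lem:sup} with radius $r/2$ and any $\bar t\in(-T_{j+1},T_{j+1})$. Since $pN/(2(n+4))=p$, this gives
\[
\mu_{j+1}\le(1-c\delta_j)\mu_j+Cj^{-p}.
\]
Summing over large $j$, we find $\sum\delta_j\mu_j<\infty$. As $\mu_j$ is eventually nonincreasing and $\sum\delta_j=\infty$, it follows that $\mu_j\to0$. Since $k>g(0,0)$ was arbitrary and the same argument applies to $-u$, the point is regular.
\end{proof}

\end{document}
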